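# Two stages are not enough: converse theorems for disjunctive list-decoding codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every family of subsets of an $N$-set has $s$ members whose union contains at least an $\exp(-(\ln^2 2+o(1))N/s)$ fraction of the family, where $o(1)\to0$ as $s\to\infty$. Consequently, for large fixed $s$, zero-error two-stage group testing needs at least $1.44$ times as many tests as the information-theoretic bound. This answers a question of Vorobyev. We also determine the sharp rate threshold for almost disjunctive list-decoding codes to have an error exponent bounded away from zero. Finally, for list sizes $\exp(4(\ln\ln s)^2)\le L\le s$, we determine the rate of disjunctive list-decoding codes up to a factor $O((\log\log s)^4)$, in place of the classical factor $O(\log s)$.

## 1. Introduction

A *code* of length $N$ and size $t$ is an indexed family of $t$ subsets of $[N]$, called codewords. Codewords with different indices count as different. In group testing, a codeword is the set of tests containing an item, and the outcome is the union of the defective items' codewords.

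A set of $s$ codewords is *$L$-bad* if its union contains at least $L$ other codewords. A code with no such set is a *disjunctive list-decoding code*, or *LD $s_L$-code*. These are also called list-disjunct matrices. We study three quantities.

- The rate $R_L(s)$ is $\limsup_{N\to\infty}N^{-1}\log_2t$, where $t$ is the largest size of an LD $s_L$-code of length $N$.
- The error exponent $E_L(s,R)$, introduced in [1], is $\limsup_{N\to\infty}-N^{-1}\log_2\epsilon_N$. Here $\epsilon_N$ is the smallest possible fraction of $L$-bad $s$-sets in a code of length $N$ and size $\lceil2^{RN}\rceil$.
- A *two-stage algorithm* performs one batch of tests, then a second batch that may depend arbitrarily on the first outcomes. It must always identify the $s$ defectives among $t$ items. If $T_2(t,s)$ is the smallest worst-case number of tests, put
$$c_2(s)=\liminf_{t\to\infty}\frac{T_2(t,s)}{s\log_2t}.$$

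### Previous results

Counting outcomes gives $R_L(s)\le1/s$ and $c_2(s)\ge1$. Fully adaptive algorithms attain the counting bound, and two-stage algorithms come within a constant factor of it [4]. The best known constant for large $s$ comes from random coding [2]:
$$\sup_LR_L(s)\ge\frac{\log_2e+o(1)}{es},\qquad c_2(s)\le e\ln2+o(1)=1.884\ldots+o(1).$$
Vorobyev [6] proved $c_2(2)=1$. He noted that counting gives the only known converse for two or more stages. He asked whether two stages attain it for larger $s$, and whether a stronger converse can be proved [6, 7].

For $L\le s$, the known orders of magnitude are
$$\Omega(L/s^2)\le R_L(s)\le O\big(\min\{L\log s/s^2,\ 1/s\}\big).\tag{1}$$
The upper bound goes back to D'yachkov and Rykov [3]; see [2] for constants and [4] for the lower bound. For the more restrictive class of selectors, Chlebus and Kowalski [5] obtained $\log(2+s/L)$ in place of $\log s$.

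Mézard and Toninelli [8] found the constant $\ln^22$ for the *expected* number of tests when items are independently defective and the mean number of defectives grows. Their converse uses the FKG inequality and does not apply to fixed $s$. The probability it guarantees, $e^{-\Theta(N/s)}$, could come entirely from outcomes with far more than $s$ defectives.

### New results

**Theorem 1.** For every $\varepsilon>0$ there is $s_0$ such that, for all $s\ge s_0$ and all $N,t$, every code of length $N$ and size $t$ has at most $s$ codewords whose union contains at least
$$t\exp\big(-(\ln^22+\varepsilon)N/s\big)$$
codewords.

**Theorem 2.** As $s\to\infty$,
$$\sup_LR_L(s)\le\frac{\ln2+o(1)}s,\qquad c_2(s)\ge\frac1{\ln2}-o(1)=1.442\ldots-o(1).$$

Thus two stages cannot attain the counting bound for any sufficiently large $s$. The rate $(\ln2)/s$ is asymptotically the random coding rate of [1], and it is sharp in the following sense.

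**Theorem 3.** If $\rho>\ln2$, then $\sup_LE_L(s,\rho/s)\to0$ as $s\to\infty$. If $0<\rho<\ln2$, then $\liminf_{s\to\infty}E_s(s,\rho/s)>0$.

The first statement is the new one; the second is standard random coding. Our last result improves the order of magnitude in (1).

**Theorem 4.** There is an absolute constant $C$ such that, for all $s\ge16$ and $L\ge1$,
$$R_L(s)\le\frac{CL}{s^2}\Big((\ln\ln s)^4+e^{-\frac12\sqrt{\ln L}}\,\ln s\Big).$$

So $R_L(s)=o(L\log s/s^2)$ whenever $s,L\to\infty$. For $\exp(4(\ln\ln s)^2)\le L\le s$, random codes are optimal up to a factor $O((\log\log s)^4)$. For $L=s^\alpha$ with $0<\alpha<1$, the previous gap was of order $\log s$, even for selectors. Theorem 4 applies to selectors too, since a selector that isolates $s+1$ out of every $s+L$ items is an LD $s_L$-code.

We do not determine the limit of $c_2(s)$ or improve the case $L=1$. Theorem 3 concerns exponents bounded away from zero, and does not determine the vanishing-error capacity of [1].

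## 2. Tools

Entropy $\mathsf H$, mutual information $\mathsf I$ and relative entropy $D$ are in nats. The *marginals* of a distribution $\mu$ on codewords are $p_i=\mu\{x:i\in x\}$. The first two lemmas are classical devices; see [9, 10].

**Lemma 5.** For every $k\ge1$ there are at most $k$ codewords such that every codeword has at most $N/k$ elements outside their union.

*Proof.* Repeatedly choose a codeword with more than $N/k$ uncovered elements. This stops within $k$ steps. ∎

Whenever we apply Lemma 5, we delete that union from all codewords and include the chosen codewords in the final cover.

**Lemma 6.** Let $1\le v\le N$. For all but at most $L(eN/v)^v$ codewords $x$, every subset of $x$ of size at most $v$ lies in more than $L$ codewords.

*Proof.* There are at most $(eN/v)^v$ such subsets of $[N]$. Each accounts for at most $L$ exceptions. ∎

The next lemma gives a distribution whose marginals cannot be moved much by a small amount of information. It is related to entropic independence [11] and to decompositions of measures as in [12].

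**Lemma 7.** Suppose all codewords have size at most $w$, where $w>0$, and let $h>0$. There is a distribution $\mu$ on the code, with marginals $p_i$, that satisfies $\mu(x)\le e^h/t$ for all $x$ and has the following property. If $\mathcal M\subseteq\{i:0<p_i\le P\}$ and $\mu'\ll\mu$ has marginals $p_i'$, then
$$d(\mu'):=\sum_{i\in\mathcal M}\big(\sqrt{p_i'}-\sqrt{p_i}\big)^2\le\frac{2\sqrt{PNw}}h\,D(\mu'\|\mu).$$

*Proof.* Let $\mu_0$ be uniform and put $\lambda=h/\sqrt{Nw}$. Choose $\mu$ to minimize
$$\Psi(\mu)=D(\mu\|\mu_0)+\lambda\sum_i\sqrt{p_i}.$$
By Cauchy–Schwarz, $\Psi(\mu)\le\Psi(\mu_0)\le h$. On the support of $\mu$, the first-order condition is
$$\ln(t\mu(x))+\frac\lambda2\sum_{i\in x}p_i^{-1/2}=\kappa$$
for a constant $\kappa$. Averaging under $\mu$ gives $\kappa=D(\mu\|\mu_0)+\frac\lambda2\sum_i\sqrt{p_i}\le h$. Hence $\mu(x)\le e^h/t$. Averaging under $\mu'$ gives
$$0\le\Psi(\mu')-\Psi(\mu)=D(\mu'\|\mu)-\frac\lambda2\sum_{i:p_i>0}\frac{(\sqrt{p_i'}-\sqrt{p_i})^2}{\sqrt{p_i}},$$
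which proves the inequality. ∎

Finally, for random finite sets $J\subseteq V$ and $0<\sigma\le1$,
$$\mathsf H(J\mid V)\le\mathbb E|J|\ln(1/\sigma)+\sigma\,\mathbb E|V|.\tag{2}$$
This is Gibbs' inequality with reference distribution $\sigma^{|J|}/(1+\sigma)^{|V|}$.

## 3. Proof of Theorem 1

We prove a version that also counts the covers.

**Proposition 8.** Let $\varepsilon>0$ and $s\ge s_0(\varepsilon)$. There is an integer $n\in[(1-\varepsilon)s,s]$ such that the following holds for every code with $N\ge N_0(\varepsilon,s)$. At least $t^ne^{-\varepsilon N}$ sequences of $n$ codewords can be supplemented by at most $s-n$ codewords so that the union contains at least $t\exp(-(\ln^22+\varepsilon)N/s)$ codewords.

This gives Theorem 1 for large $N$. For general $N$, apply it to the $\ell$-fold product code on $\ell$ disjoint copies of $[N]$, with $\ell$ large. The codewords covered by $s$ product codewords form a Cartesian product of $\ell$ sets, so one factor has the required size.

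To prove the proposition, we choose codewords one at a time. A potential estimates the final covered fraction as if all future codewords had independent coordinates. The potential may also buy coordinates at a fixed price; these are covered at the end. We show that an actual codeword does almost as well as one with independent coordinates.

### Setup

Fix a small $\delta\in(0,1/10)$ and put
$$n=\lfloor s/(1+4\delta)\rfloor,\qquad k=\lceil\delta n\rceil,\qquad m=N/n.$$
In this section, $C$ and $c$ denote positive constants depending only on $\delta$. We take $s$ large in terms of $\delta$, and then $N$ large. In particular $n+3k\le s$.

Apply Lemma 5 with this $k$, so that all codewords have size at most $w=m/\delta$. Apply Lemma 7 with $h=\delta m$ and
$$\mathcal M=\{i:\delta/n\le p_i\le\delta^{-2}/n\}.$$
Then
$$\mu(x)\le e^{\delta m}/t,\qquad d(\mu')\le C\,D(\mu'\|\mu).\tag{3}$$

A union of $k$ independent samples from $\mu$ misses $i$ with probability at most $e^{-\delta np_i}$. Hence some union $Y_0$ of $k$ codewords satisfies
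$$\sum_{i\notin\mathcal M\cup Y_0}p_i\le\delta m+\delta^{-2}e^{-1/\delta}m\le2\delta m.\tag{4}$$

Set $a_i=(1-\delta)p_i$ for $i\in\mathcal M$, and $a_i=0$ otherwise. For $0\le j\le n$, put
$$z_i(j)=1-(1-\delta^2)(1-a_i)^j.$$
These numbers are nondecreasing in $j$ and lie in $[\delta^2,e^{-c}]$. For $W,Y\subseteq[N]$, define
$$\Phi_j(W)=\mathbb E_{x\sim\mu}\prod_{i\in x\setminus W}z_i(j),\qquad F_j(Y)=\max_{Z\subseteq[N]}\Big(\ln\Phi_j(Y\cup Z)-\frac{|Z|}k\Big).$$

For $i\in\mathcal M$ we have $z_i(n)\ge1-e^{-na_i}$. Jensen's inequality, (4), and the standard inequality $-y\ln(1-e^{-y})\le\ln^22$ give
$$F_n(Y_0)\ge\sum_{i\notin Y_0}p_i\ln z_i(n)\ge-\Big(\frac{\ln^22}{1-\delta}+4\delta\ln\frac1\delta\Big)m.\tag{5}$$

### One step

**Claim.** For every $Y$ and $1\le j\le n$,
$$\mu\{A:F_{j-1}(Y\cup A)\ge F_j(Y)-\delta m/n\}\ge e^{-\delta m}.$$

*Proof.* Let $Z$ attain the maximum in $F_j(Y)$, and put $W=Y\cup Z$. Let $\pi$ be the law of $U=x\setminus W$ when $x$ has probability proportional to $\mu(x)\prod_{i\in x\setminus W}z_i(j)$. By maximality of $Z$, every $T\subseteq[N]$ satisfies
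$$\mathbb E_\pi e^{c|U\cap T|}\le\frac{\Phi_j(W\cup T)}{\Phi_j(W)}\le e^{|T|/k}.\tag{6}$$

Put $r=\lceil2\delta^{-5}m/n\rceil$ and let $A\sim\mu$. When $\Pr(I\subseteq A)>0$, define
$$T(I)=\{i\in\mathcal M:\Pr(i\in A\mid I\subseteq A)<a_i\}.$$
Call a sequence of at most $r$ distinct elements of $\mathcal M$ *admissible* if each term lies outside $T(I)$, where $I$ is the set of preceding terms. Call its underlying set admissible too. An admissible set $I$ satisfies
$$\Pr(I\subseteq A)\ge\prod_{i\in I}a_i\ge(\delta/2n)^r.\tag{7}$$

Apply (3) to $\mu$ conditioned on $I\subseteq A$. Each element of $T(I)$ contributes at least $\delta^3/(4n)$ to $d$. Therefore $|T(I)|\le Cnr\ln n\le Cm\ln n$.

Call $U$ *good* if $|U\cap T(I)|\le m/\sqrt n$ for every admissible $I$. There are at most $(eN/r)^r\le\exp(Cm\ln n/n)$ admissible sets. By (6), Markov's inequality and a union bound,
$$\pi(U\text{ is not good})\le\exp\Big(\frac{Cm\ln n}n-\frac{cm}{\sqrt n}\Big)\le\frac12.\tag{8}$$

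Write $b_i=1/z_i(j-1)$, $\theta_i=a_i(b_i-1)$ and $\theta(U)=\sum_{i\in U}\theta_i$. Then
$$z_i(j)=z_i(j-1)(1+\theta_i),\qquad0\le\theta_i\le\delta^{-4}/n,\qquad\theta(U)\le r/2.$$
Fix a good $U$. For any admissible sequence in $U$ of length less than $r$, the elements of $U$ that extend it admissibly have total $\theta$-weight at least
$$\Theta=\max\big\{0,\ \theta(U)-\delta^{-4}(m/\sqrt n+r)/n\big\}.$$
An $\ell$-set has at most $\ell!$ admissible orderings. So (7) gives
$$\mathbb E_A\prod_{i\in U\cap A}b_i=\sum_{I\subseteq U}\Pr(I\subseteq A)\prod_{i\in I}(b_i-1)\ge\sum_{\ell=0}^r\frac{\Theta^\ell}{\ell!}\ge\frac12e^\Theta.\tag{9}$$
The last step is Markov's inequality for a Poisson variable of mean $\Theta\le r/2$.

Now consider
$$G(A)=\frac{\Phi_{j-1}(W\cup A)}{\Phi_j(W)}=\mathbb E_\pi\frac{\prod_{i\in U\cap A}b_i}{\prod_{i\in U}(1+\theta_i)}.$$
By (8), (9) and $\prod_{i\in U}(1+\theta_i)\le e^{\theta(U)}$,
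$$\mathbb E_AG(A)\ge\tfrac14e^{-Cm/n^{3/2}}\ge2e^{-\delta m/n}.$$
Also $G(A)\le e^{|A|/k}\le e^{Cm/n}$, by (6) and $\Phi_{j-1}\le\Phi_j$. Hence $G(A)\ge e^{-\delta m/n}$ with probability at least $e^{-Cm/n}\ge e^{-\delta m}$. Finally, $F_{j-1}(Y\cup A)\ge F_j(Y)+\ln G(A)$. ∎

### Completing the cover

Starting from $Y_0$, apply the claim for $j=n,\ldots,1$. By (3), each step offers at least $te^{-2\delta m}$ choices. This gives at least $t^ne^{-2\delta N}$ sequences. By (5), each resulting union $Y$ satisfies
$$F_0(Y)\ge-(\ln^22+\eta)m,$$
where $\eta=\eta(\delta)\to0$ as $\delta\to0$.

Let $Z$ attain the maximum in $F_0(Y)$. Let $Q$ contain each element of $[N]$ independently with probability $\delta^2$. Since $z_i(0)=\delta^2$,
$$\mathbb E_Q\,\mu\{x\subseteq Y\cup Z\cup Q\}=\Phi_0(Y\cup Z).$$
By Chernoff's bound, $\Pr(|Q|>2\delta^2N)\le e^{-\delta^2nm/3}\le\frac12\Phi_0(Y\cup Z)$. So we can fix $Q$ with
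$$|Q|\le2\delta^2N,\qquad\mu\{x\subseteq Y\cup Z\cup Q\}\ge\tfrac12\Phi_0(Y\cup Z).$$

Let $\mu^*$ be $\mu$ conditioned on $x\subseteq Y\cup Z\cup Q$, and draw $k$ independent samples from it. The part of their union outside $Y$ takes some value $V$ with probability at least $2^{-|Z|-|Q|}$. That probability is at most $\mu^*\{x\subseteq Y\cup V\}^k$. Therefore
$$\mu\{x\subseteq Y\cup V\}\ge\tfrac12\Phi_0(Y\cup Z)e^{-(|Z|+|Q|)/k}\ge\tfrac12e^{F_0(Y)-2\delta m}.$$

The set $V$ is covered by $k$ codewords. We have used at most $n+3k\le s$ codewords in all. By (3), their union contains at least $\frac12t\exp(-(\ln^22+\eta+3\delta)m)$ codewords. Taking $\delta$ small proves Proposition 8 and Theorem 1. ∎

## 4. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Put $\alpha=\ln^22+\varepsilon$ and let $s$ be large. By Theorem 1, an LD $s_L$-code satisfies $te^{-\alpha N/s}<s+L$. Hence $R_L(s)\le\alpha/(s\ln2)$ for every $L$.

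Now take a two-stage algorithm with $N$ first-stage tests. Put $j=\lceil s^{2/3}\rceil$ and $s'=s-j-1$. By Theorem 1, there is a set $S$ of $s'$ items whose first-stage codewords cover those of a set $X$ of other items, where
$$\ln(|X|+s')\ge\ln t-\alpha N/s'.$$

Suppose $|X|\ge j+2$. All defective sets consisting of $S$ and $j+1$ items of $X$ have the same first-stage outcome. They therefore receive the same second stage, with $N'$ tests, say.

The second-stage tests that avoid $S$ form an LD $j_2$-code on $X$. Indeed, if a $j$-set $J$ covered two other items $x$ and $y$, the algorithm could not distinguish $S\cup J\cup\{x\}$ from $S\cup J\cup\{y\}$. By (1),
$$\ln(|X|+s')\le O\Big(\frac{\ln j}{j^2}\Big)N'+O_s(1)\le\frac{\alpha N'}{s'}+O_s(1).$$
If $|X|<j+2$, this holds with $N'=0$. In either case $N+N'\ge s'\ln t/\alpha-O_s(1)$. Since $s'/s\to1$, the theorem follows. ∎

**Proof of Theorem 3.** Let $t=\lceil2^{\rho N/s}\rceil$.

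Suppose $\rho>\ln2$, and take any $\varepsilon>0$ with $\ln^22+\varepsilon<\rho\ln2$. Fix $s\ge s_0(\varepsilon)$ and any $L$. The number of codewords covered in Proposition 8 tends to infinity with $N$. So each sequence counted there lies in an $L$-bad $s$-set. An $s$-set contains at most $s^s$ of these sequences. The fraction of bad sets is therefore at least $s^{-s}t^{-\varepsilon s}e^{-\varepsilon N}$, which gives
$$E_L(s,\rho/s)\le\varepsilon(\rho+\log_2e).$$

Suppose $\rho<\ln2$. Choose $\delta>0$ so that $c=-\ln(\frac12+\delta)-\rho>0$. Form each codeword from $w=\lfloor N\ln2/s\rfloor$ independent uniform elements of $[N]$.

The union of $s$ given codewords has expected size at most $N/2+O(1)$. By the bounded differences inequality, its size exceeds $(\frac12+\delta)N$ with probability at most $e^{-\delta^2N}$, for large $N$. Given any union of size at most $(\frac12+\delta)N$, the probability that it contains $s$ other codewords is at most
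$$\big(t(\tfrac12+\delta)^w\big)^s=O_s(2^{-cN}).$$
Hence $E_s(s,\rho/s)\ge\min\{\delta^2,c\}$ for every $s$. ∎

## 5. Proof of Theorem 4

In this section $C$ denotes an absolute constant.

**Proposition 9.** There is an absolute $K_0$ with the following property. Let $K\ge K_0$ be an integer, put $g=4^K$, and let $L\le n$ be a positive multiple of $g^K$. Put
$$m=N/n,\qquad\Lambda=K^4(1+2^{-K}\ln n)\,Lm/n.$$
If $N\ge N_0(n)$, then every code with $t\ge e^\Lambda$ has $L$ codewords covered by at most $115n$ others.

**Deduction of Theorem 4.** Let
$$n=\lfloor s/115\rfloor,\qquad K=\min\big\{\lfloor\sqrt{\log_4L}\rfloor,\ \lceil\log_2\ln s\rceil\big\}.$$
If $L>n/2$, the bound $R_L(s)\le1/s$ suffices. If $K<K_0$, then $L$ or $s$ is bounded, and (1) suffices.

Otherwise, round $L$ up to a multiple of $g^K$. This at most doubles it, since $g^K\le L$. Proposition 9 gives
$$R_L(s)\le CK^4(1+2^{-K}\ln s)L/s^2.$$
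We always have $K\le C\ln\ln s$. If $K=\lceil\log_2\ln s\rceil$, then $2^{-K}\ln s\le1$. In the other case $K^42^{-K}\le Ce^{-\frac12\sqrt{\ln L}}$, because $\ln2/\sqrt{\ln4}>\frac12$. ∎

To prove the proposition, call the codewords to be covered *targets*, and those covering them *sources*. We merge blocks of targets, $g$ at a time, and each merge halves the uncovered part. To find sources useful to all $g$ blocks, we plant fragments of one hidden codeword in them and then sample from its posterior distribution. Planting followed by resampling is also the idea behind the proof of the spread lemma in [13].

### Setup

All limits below are as $N\to\infty$, with $K,L,n$ fixed, and are uniform over codes. Put
$$\gamma=\frac{KL}{gn},\qquad\tau=5\gamma m\ln n,\qquad v=\lfloor2^{-K}Lm/n\rfloor.$$
Then
$$\frac1n\le\gamma\le\frac12,\qquad g\gamma m\le\frac\Lambda{K^3},\qquad\tau\le\frac{5\cdot2^{-K}\Lambda}{K^3}.\tag{10}$$

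Apply Lemma 5 with $k=n$, so that all codewords have size at most $m$. Apply Lemma 7 with $h=\Lambda/4$ and
$$\mathcal M=\{i:2^{-K}/n\le p_i\le K/n\}.$$
Then
$$\mu(x)\le e^{-3\Lambda/4},\qquad d(\mu')\le\frac{8\sqrt K\,m}\Lambda D(\mu'\|\mu).\tag{11}$$
Sampling $n$ codewords from $\mu$ shows that some union $Y_0$ of $n$ codewords satisfies
$$\sum_{i\notin\mathcal M\cup Y_0}p_i\le2^{-K}m+e^{-K}m\le2\cdot2^{-K}m.$$

Call a codeword *eligible* if it meets three conditions:

- It is not one of the at most $2n$ codewords already used.
- It has at most $8\cdot2^{-K}m$ elements outside $\mathcal M\cup Y_0$.
- Each of its subsets of size at most $v$ lies in more than $L$ codewords.

By Lemma 6, the third condition excludes at most $Le^{3v\ln n}\le Le^{3\Lambda/K^4}$ codewords. By (11) and Markov's inequality, the eligible codewords have $\mu$-measure at least $3/4-o(1)$.

For $0\le k\le K$, put $b_k=Lg^{k-K}$. A *level-$k$ block* $B$ consists of a list of $b_k$ distinct eligible targets and a set of at most $102kb_kn/(KL)$ other codewords, its sources. Its *residual* $U(B)$ is the set of elements of $\mathcal M$ lying in some target and in no source. We require
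$$|U(B)|\le2^{-k}b_km.$$

**Claim.** For each $k\le K$, there is a distribution on level-$k$ blocks under which each target has law pointwise at most $e^{(k+1)\tau}\mu$.

The claim implies the proposition. Take a level-$K$ block and add the initial codewords to its at most $102n$ sources. At most $9\cdot2^{-K}Lm\le10nv$ elements of its $L$ targets remain uncovered. Split them into at most $10n+L$ sets of size at most $v$, each contained in a target. By eligibility, each such set lies in a codeword that is not a target. In total we use at most $2n+102n+11n=115n$ sources.

For $k=0$, take independent samples from $\mu$, conditioned to be eligible and distinct. Each has law at most $2\mu\le e^\tau\mu$.

Now assume the claim for some $k<K$, and write $b=b_k$ and $u=2^{-k}m$.

### Step 1: Trim the blocks

While some codeword that is not a target of $B$ contains more than $g\gamma m$ elements of $U(B)$, add it as a source. This adds at most $bn/(KL)$ sources. Let $\nu$ be the distribution of the trimmed block. It satisfies
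$$|U(B)|\le bu,\qquad|A\cap U(B)|\le g\gamma m\quad\text{for every non-target }A.\tag{12}$$

### Step 2: Plant a hidden codeword

For $i\in\mathcal M$, put $\omega_i=1/(bp_i)$. Since $Lg^{-K}\le b\le L/g$,
$$1\le\omega_i\le n^2,\qquad\gamma\omega_i\le g^K.$$
For $I\subseteq\mathcal M$, define
$$\nu_I(B)=\frac{\nu(B)}{\mathcal Z(I)}\prod_{i\in I\cap U(B)}\omega_i,$$
where $\mathcal Z(I)\ge1$ is the normalizing constant. Under $\nu_I$, each target has law at most
$$e^{(k+1)\tau}n^{2|I|}\mu.\tag{13}$$
Put $r_i(I)=\nu_I\{i\in U(B)\}$. For $B$ in the support of $\nu$ and $i\in U(B)\setminus I$,
$$\frac{\nu_{I\cup\{i\}}(B)}{\nu_I(B)}=\frac{\omega_i}{1+(\omega_i-1)r_i(I)}.\tag{14}$$

Draw $A\sim\mu$. Given $A$, generate independent pairs $(I_j,B_j)$ for $j=1,\ldots,g$. The set $I_j$ keeps each element of $A\cap\mathcal M$ independently with probability $\gamma$, and then $B_j\sim\nu_{I_j}$. Write $\mathbf B=(B_1,\ldots,B_g)$.

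With probability $1-o(1)$, all $|I_j|\le2\gamma m$. Condition on such sets, on $A$, and on all blocks except $B_j$. By (10), (11) and (13), each target of $B_j$ takes any specified value with probability at most $e^{-\Lambda/2}$. The number of codewords in the blocks is bounded independently of $N$. Thus, with probability $1-o(1)$,
$$\text{no target equals }A\text{ or a target or source of another block.}\tag{15}$$
In particular, (12) gives
$$\mathbb E|A\cap U(B_1)|\le2g\gamma m.\tag{16}$$

### Step 3: The blocks reveal little about the hidden codeword

Inequality (2), with $V=[N]$ and $\sigma=\gamma/n$, gives $\mathsf H(I_1)\le\tau$. Let $p_i(I)=\Pr(i\in A\mid I_1=I)$. The expected relative entropy of a posterior from its prior is the mutual information. So (10) and (11) give
$$\mathbb E\sum_{i\in\mathcal M}\big(\sqrt{p_i(I_1)}-\sqrt{p_i}\big)^2\le Cu/\sqrt K.\tag{17}$$

Put $J=I_1\cap U(B_1)$. For $i\in\mathcal M\setminus I$,
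$$\Pr(I_1=I\cup\{i\})=\frac\gamma{1-\gamma}\,p_i(I)\Pr(I_1=I).$$
Also, (14) gives $r_i(I\cup\{i\})\le\min\{1,\omega_ir_i(I)\}$. Therefore
$$\begin{aligned}
\mathbb E|J|&\le2\gamma\,\mathbb E\sum_{i\in\mathcal M}p_i(I_1)\min\{1,\omega_ir_i(I_1)\}\\
&\le4\gamma\,\mathbb E\sum_{i\in\mathcal M}\Big(\frac{r_i(I_1)}b+\big(\sqrt{p_i(I_1)}-\sqrt{p_i}\big)^2\Big)\le5\gamma u.
\end{aligned}\tag{18}$$
Here we used $p'\le2p+2(\sqrt{p'}-\sqrt p)^2$, followed by (12) and (17).

Since $\mathcal Z(I)\ge1$,
$$\Pr(B_1,J\mid A)\le\nu(B_1)\prod_{i\in J}\gamma\omega_i\le\nu(B_1)g^{K|J|}.$$
Apply (2) with $V=A\cap U(B_1)$ and $\sigma=g^{-2}$. Using (16), (18) and $m/g\le u$, we get
$$\begin{aligned}
\mathsf I(A;B_1)&\le\mathbb E\ln\frac{\Pr(B_1\mid A)}{\nu(B_1)}\\
&=\mathbb E\ln\frac{\Pr(B_1,J\mid A)}{\nu(B_1)}+\mathsf H(J\mid A,B_1)\\
&\le(K+2)(\ln g)\,\mathbb E|J|+2\gamma m/g\ \le\ CK^2\gamma u.
\end{aligned}$$
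This estimate has no factor $\ln n$, which is the source of the improvement over (1).

Let $W=(I_1,B_2,\ldots,B_g)$. Its components are independent given $A$, so by (10),
$$\mathsf I(A;W)\le\tau+CgK^2\gamma u\le\frac{C\Lambda u}{Km}.$$
Put $p_i'=\Pr(i\in A\mid W)$. By (11),
$$\mathbb E\sum_{i\in\mathcal M}\big(\sqrt{p_i'}-\sqrt{p_i}\big)^2\le Cu/\sqrt K.\tag{19}$$

Let $\bar p_i$ be the marginals of a uniformly chosen target under $\nu_{I_1}$. Then $r_i(I_1)\le b\bar p_i$. By (13), the law of this target has expected relative entropy at most $2K\tau$ from $\mu$. So (10) and (11) also give
$$\mathbb E\sum_{i\in\mathcal M}\big(\sqrt{\bar p_i}-\sqrt{p_i}\big)^2\le Cu/\sqrt K.\tag{20}$$

### Step 4: Posterior samples cover most of the residual

Call $i\in\mathcal M$ *regular* if $p_i'\ge p_i/4$ and $\bar p_i\le4p_i$. This property is determined by $W$. An irregular $i$ satisfies
$$\bar p_i\le4\big(\sqrt{\bar p_i}-\sqrt{p_i}\big)^2+16\big(\sqrt{p_i'}-\sqrt{p_i}\big)^2.$$
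Given $W$, the block $B_1$ has law $\nu_{I_1}$. Hence (19) and (20) show that the expected number of irregular elements of $U(B_1)$ is at most $Cbu/\sqrt K$.

Fix a value of $\mathbf B$ and an element $i\in U(B_1)$, and put $\alpha_i=\Pr(i\in A\mid\mathbf B)$. Let $I\not\ni i$ be a possible value of $I_1$ for which $i$ is regular. By the definition of the experiment and (14),
$$\frac{\Pr(I_1=I\cup\{i\},\mathbf B)}{\Pr(I_1=I,\mathbf B)}=\frac{\gamma p_i'}{1-\gamma}\cdot\frac{\omega_i}{1+(\omega_i-1)r_i(I)}\ge\frac{\gamma p_i'}{bp_i+b\bar p_i}\ge\frac\gamma{20b}.$$
Sum over these $I$ and add the case $i\in I_1$. Since $I_1\subseteq A$, this gives
$$\Pr(i\text{ is regular}\mid\mathbf B)\le\Big(1+\frac{20b}\gamma\Big)\Pr(i\in I_1\mid\mathbf B)\le\frac{21b}\gamma\alpha_i.$$

Now draw $S=\lceil100b/\gamma\rceil$ new sources from the conditional law of $A$ given $\mathbf B$. Given $\mathbf B$, they are independent of each other and of all earlier variables. The conditional probability that $i$ is regular and missed by all of them is at most
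$$\frac{21b}\gamma\,\alpha_ie^{-S\alpha_i}\le\frac{21}{100e}<0.08.$$
The same argument applies to each $B_j$. For $K_0$ large, the expected number of elements of $\bigcup_jU(B_j)$ still uncovered is therefore at most
$$(0.08+C/\sqrt K)\,gbu\le gbu/8.\tag{21}$$

### Step 5: Merge

Each new source has the same joint law with $\mathbf B$ as $A$ has. By (15), with probability $1-o(1)$ no new source is a target. Together with (15), (21) and Markov's inequality, this shows that the following hold simultaneously with probability at least $1/2$:

- All $|I_j|\le2\gamma m$.
- The $gb$ targets are distinct, and none is a source.
- The combined residual has size at most $gbu/2=2^{-(k+1)}b_{k+1}m$.

Condition on this event, and merge the blocks and the new sources. The number of sources is at most
$$g(102k+1)\frac{bn}{KL}+\frac{101b}\gamma=102(k+1)\frac{b_{k+1}n}{KL}.$$
The result is therefore a level-$(k+1)$ block. By (13), each target has law at most
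$$2e^{(k+1)\tau}n^{4\gamma m}\mu\le e^{(k+2)\tau}\mu.$$
This completes the induction, and proves Proposition 9 and Theorem 4. ∎
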